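\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\Zz{\mathbf{Z}}
\newcommand\av{\mathbf{a}}
\newcommand\zv{\mathbf{z}}
\newcommand\ev{\mathbf{e}}
\newcommand\Mm{\mathcal{M}}
\newcommand\Ss{\mathcal{S}}
\newcommand\Ff{\mathcal{F}}
\newcommand\Cc{\mathcal{C}}
\newcommand\Ee{\mathcal{E}}
\newcommand\e{\mathrm{e}}
\newcommand\dd{\mathrm{d}}
\newcommand\Indic[1]{\mathbf{1}_{\{#1\}}}
\newcommand\crochet[1]{\langle #1\rangle}

\title{The almost sure behavior of growth-fragmentation processes:
a universal cut-off equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

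\begin{document}
\maketitle

\begin{abstract}
The average behavior of a system of growing and dividing cells is governed by a
linear equation. Under Malthusian hypotheses, this equation also describes the
cells of moderate mass in the actual population. In general it can be wrong by an
exponential factor, because it allows fractions of a cell to reproduce. We show that
a single modification repairs it: place gates at a sequence of masses, and let each
gate absorb the first cell's worth of flux that reaches it. If the Malthus exponent
is positive and the number of daughters is bounded, then almost surely on local
survival, the population at time $t$ lies between the values of the modified solution
at times $t-O(\log\log t)$ and $t+O(\log t)$. No ergodicity, spectral assumption or
separation of scales is needed. The result holds for a wide class of branching
processes with countably many types, including locally supercritical branching random
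walks in arbitrary bounded environments on $\ZZ^n$. In this class both errors are of
optimal order.
\end{abstract}

\section{Introduction}

The subject of this paper is the almost sure behavior at large times of
\emph{growth-fragmentation processes}, which model a population of cells structured
by mass. A cell of mass $x>0$ grows at speed $c(x)$ and splits at rate $B(x)$. It is
then replaced by daughters with masses $xp_1,xp_2,\dots$, where the sequence
$\mathbf{p}=(p_i)$ has sum $1$ and law $\kappa(x,\cdot)$. The daughters evolve
independently under the same rules. As in Bertoin and Watson \cite{BW20}, we take $c$
continuous and positive with $\gamma=\sup_x c(x)/x<\infty$, and $B$ measurable and
bounded. The population starts from one cell of mass $x_0$, and $\Zz_t$ is the point
measure of the masses present at time $t$.

Writing $\crochet{m,f}=\int f\,\dd m$, the intensity $\mu_t$ of $\Zz_t$ solves the
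\emph{growth-fragmentation equation}
\begin{equation}\label{e:gfe}
\frac{\dd}{\dd t}\crochet{\mu_t,f}=\crochet{\mu_t,\mathcal{A}f},\qquad
\mathcal{A}f(x)=c(x)f'(x)+B(x)\int\Bigl(\sum_i f(xp_i)-f(x)\Bigr)\kappa(x,\dd\mathbf{p}).
\end{equation}
One would like to know what this deterministic equation says about the random
population. Let $\mathcal{L}(q)$ be the expectation of $\sum\e^{-qs}$, where the sum
runs over the cells which are the first in their line of descent to return to $x_0$,
and $s$ is the time of return. The \emph{Malthus exponent} is
$\lambda=\inf\{q:\mathcal{L}(q)<1\}$. By the many-to-one formula, this agrees with the
definition in \cite{BW18,BW20}, and the main result of \cite{BW20} reads as follows.

\setcounter{theorem}{-1}
\begin{theorem}[Bertoin and Watson]\label{t:0}
Suppose that the mass of a cell followed by size-biased picks is an irreducible and
aperiodic Markov process, and that the upper limits of $c(x)/x$ at $0$ and at $\infty$
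are less than $\lambda$. Then there are a positive function $h$, a measure $\nu$ and a
random variable $W_\infty$ with mean $h(x_0)$ such that
$\e^{-\lambda t}\crochet{\Zz_t,f}\to\crochet{\nu,f}W_\infty$ in $L^1$, for all continuous
$f$ with $f/h$ bounded.
\end{theorem}

Almost sure results of this kind were later obtained by Horton and Watson \cite{HW}
and by Bansaye, Berah and Cloez \cite{BBC}. All of them concern situations in which
the population resembles its mean. This need not be the case. We shall see that, even
under the hypotheses of Theorem~\ref{t:0}, the total number of cells can be
exponentially smaller than its expectation. Our aim is to find a deterministic
equation which describes the population whether or not \eqref{e:gfe} does.

We assume throughout that a cell has at most $d$ daughters, for some fixed $d$. Let
$x(\cdot)$ be the solution on $\RR$ of $\dot x=c(x)$ with $x(0)=x_0$. Fix $\tau>0$ with
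$d\|B\|_\infty\tau\le1/4$, and call the masses $x_j=x(j\tau)$, $j\in\ZZ$, the
\emph{gates}. Let $N_j(t)$ be the number of cells which have had mass $x_j$ at some
time in $[0,t]$. Starting from a cell of mass $x_i$, freeze each line of descent at its
next visit to a gate, and let $m_{ij}(\dd s)$ be the expected number of cells frozen at
$x_j$ at a time in $\dd s$. These measures depend only on the first moment data in
\eqref{e:gfe}. Given $a>0$, the \emph{cut-off equation} is
\begin{equation}\label{e:cut}
U_j(t)=\Bigl(a\Indic{j=0}+\sum_i\int_{(0,t]}U_i(t-s)\,m_{ij}(\dd s)-1\Bigr)^+,\qquad t\ge0,
\end{equation}
with $U_j(t)=0$ for $t<0$. Without the term $-1$, its solution would be
$a\EE[N_j(t)]$. Thus $U_j(t)$ is the cumulative flux through $x_j$ for the
growth-fragmentation equation started from $a\delta_{x_0}$, when each gate absorbs the
first unit of flux to reach it and is transparent afterwards. We write
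$\Ss=\{N_0(\infty)=\infty\}$ for the event of \emph{local survival}.

\begin{theorem}\label{t:main}
Suppose that $\lambda>0$, so that $\PP(\Ss)>0$. For every sufficiently large $a$ and
every $A\ge1$, there are constants $C$ and $J$ such that almost surely on $\Ss$, for all
large $t$ and all $|j|\le t^A$,
\begin{equation}\label{e:main1}
U_j(t-C\log\log t)\le N_j(t)\le U_j(t+C\log t)
\end{equation}
and
\begin{equation}\label{e:main2}
U_j(t-C\log\log t)\le \Zz_t\bigl([x_j,x_{j+J})\bigr)\le U_{j+J}(t+C\log t).
\end{equation}
\end{theorem}

These inequalities also determine where the population vanishes, and so they locate
the largest cell. Under a mild condition on small masses, the range $|j|\le t^2$
contains every cell, and we obtain the number of cells ($q=0$) and the total mass
($q=1$) up to polynomial factors.

\begin{corollary}\label{c:mom}
Suppose further that $\inf_x c(x)/x>0$ and that
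$\sup_x\int\sum_{p_i>0}p_i^{-\alpha}\,\kappa(x,\dd\mathbf{p})<\infty$ for some $\alpha>0$.
For every $q\ge0$ there is a constant $C$ such that almost surely on $\Ss$, for all
large $t$,
\[
(\log t)^{-C}\sum_jx_j^qU_j(t)\le\int x^q\,\Zz_t(\dd x)\le t^C\sum_jx_j^qU_j(t).
\]
\end{corollary}

The principle behind Theorem~\ref{t:main} is not specific to growth-fragmentations.
Consider a general branching process in the sense of Jagers \cite{Jagers}, with a
countable set of types $E$, started from one individual of type $0$. An individual of
type $i$ begets children according to a point process $\xi_i$ on $E\times(0,\infty)$,
which records the type of each child and the age of the mother at its birth. Set
$m_{ij}(\dd s)=\EE[\xi_i(\{j\}\times\dd s)]$, and let $N_j(t)$ count the individuals of
type $j$ born in $[0,t]$. Then \eqref{e:cut} and $\Ss$ still make sense. We use three
assumptions.
\begin{enumerate}
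\item[(A1)] There is $b<\infty$ such that $\EE[\crochet{\xi_i,1}]\le b$ and
$\EE[\crochet{\xi_i,f}^2]\le b\,\EE[\crochet{\xi_i,f^2}]$ for all $i$ and all
measurable $f\ge0$.
\item[(A2)] There is $\eta>0$ such that $\sum_jm_{ij}((0,\eta])\le1/4$ for all $i$.
\item[(A3)] In some generation, the expected number of individuals of type $0$
exceeds $1$.
\end{enumerate}
By the Cauchy--Schwarz inequality, (A1) holds if no individual has more than $b$
children.

\begin{theorem}\label{t:gen}
Assume (A1)--(A3). Suppose that there are sets $\Lambda_n\subset E$, whose cardinalities
grow at most polynomially, such that almost surely for all large $n$, every individual
born by time $n$ has its type in $\Lambda_n$. Then for every sufficiently large $a$ there
is a constant $C$ such that almost surely on $\Ss$, \eqref{e:main1} holds for all large
$t$ and all $j\in E$. Moreover,
\begin{equation}\label{e:tight}
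\lim_{s\to\infty}\ \sup_{j\in E,\,t\ge0}\ \PP\bigl(\Ss,\ N_j(t+s)<U_j(t)\bigr)=0.
\end{equation}
\end{theorem}

For instance, let particles on $\ZZ^n$ jump to neighboring sites, split in two and die,
at bounded rates which depend on the site in an arbitrary way. If jumps and splits are
regarded as births, then only (A3) has to be checked, and Theorem~\ref{t:gen} gives a
shape theorem with logarithmic errors for the set of visited sites. We shall show that
neither error in Theorem~\ref{t:gen} can be improved. We also give a version for large
initial populations which does not need (A3), in Propositions~\ref{p:up}
and~\ref{p:low}.

The idea that a cut-off at one particle accounts for the discreteness of a population
is due to Brunet and Derrida \cite{BD}; see \cite{MM} for its use in branching random
walks. Its prediction for the speed of homogeneous fronts was proved in \cite{BG,MMQ}.
In heterogeneous media, the spurious influence of very small densities is known as the
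tail problem, and several corrections of the deterministic equations have been
proposed \cite{PG,MBPS}. For particle systems, the effect has been described for
branching Brownian motion in a power potential \cite{BBHHR}, for Pareto environments
\cite{OR}, and for slowly varying media with competition \cite{MRT}. The closest work
to ours is that of Champagnat, M\'el\'eard, Mirrahimi and Tran \cite{CMMT}. They
consider a branching model with continuous traits and slowly varying rates, and derive
a Hamilton--Jacobi equation with a free boundary for the leading order of the
logarithm of the population. These results on heterogeneous media rest on a scaling
limit or on a particular form of the environment. To our knowledge, no deterministic
forward equation was known to describe an arbitrary medium, or to do so with
logarithmic precision. On the other hand, Theorem~\ref{t:main} does not contain
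Theorem~\ref{t:0}, which is more precise where it applies.

Our argument belongs to the tradition of truncated first and second moments
\cite{Bramson,Lyons}. The usual difficulty is to guess a good barrier and then to
estimate the second moment behind it, which requires detailed knowledge of the model.
Here the free boundary of \eqref{e:cut} serves as the barrier, and the key observation
is that the term $-1$ bounds, by duality, exactly the sum which appears in the second
moment. Two further ideas are borrowed. Equation \eqref{e:cut} has the form of the
odometer equation of the divisible sandpile \cite{LP}, and we use its comparison
principle. We also exchange a short delay for many independent copies of the process,
in the spirit of Dekking and Host \cite{DH}.

The plan is as follows. Section~2 embeds a general branching process in $\Zz$, and
Section~3 collects the properties of the cut-off equation. The first and second moment
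estimates are in Sections~4 and~5. The main results are proved in Section~6, and
Section~7 contains two examples.

\section{Construction of the embedded branching process}

We first explain how the growth-fragmentation process fits into the general framework.
Regard each visit of a cell to a gate $x_j$ as the birth of an individual of type $j$,
whose mother is the preceding visit to a gate along the same line of descent. By the
branching property at stopping lines \cite{Jagers}, this defines a general branching
process with $E=\ZZ$, for which the two definitions of $m_{ij}$ and of $N_j(t)$ agree.

In a genealogical tree, we write $|v|$ for the generation of $v$, and $v\preceq w$ if $v$
is an ancestor of $w$ or $v=w$.

\begin{lemma}\label{l:emb}
The embedded process satisfies (A1) with $b=4d$, and (A2) with $\eta=\tau/2$. An
individual of type $i$ has on average at most two children. Their types are at most
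$i+1$, and at most $i$ for those born by age $\eta$. If $\lambda>0$, then (A3) holds.
\end{lemma}

\begin{proof}
Start from a cell of mass $x_i$, and let $\mathcal{T}$ be the tree of cells met when each
line is frozen at its next visit to a gate. A cell is frozen within time $\tau$ of its
birth unless it splits first, so its mean number of daughters in $\mathcal{T}$ is at most
$d\|B\|_\infty\tau\le1/4$. Hence, with $\EE_v$ denoting expectation given the time and
mass at birth of $v$,
\begin{equation}\label{e:sub}
\EE_v\Bigl[\sum_{w\in\mathcal{T},\,w\succeq v}2^{|w|-|v|}\Bigr]\le2.
\end{equation}
In particular, the mean number of frozen cells is at most $2$. A cell can be frozen by
time $\eta$ only if the first cell splits by then, so the mean number of such cells is
at most $2d\|B\|_\infty\eta\le1/4$. The claims about types hold because masses have no
upward jumps, and it takes time $\tau$ to grow from one gate to the next.

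Let $f\ge0$. For $w\in\mathcal{T}$, let $f_w$ be the value of $f$ at the gate and time at
which $w$ is frozen, with $f_w=0$ if $w$ splits. Put
$\psi_v=\EE_v[\sum_{w\succeq v}f_w]$. The lines of two distinct frozen cells separate at a
pair of sisters, so
\[
\EE[\crochet{\xi_i,f}^2]=\EE\Bigl[\sum_wf_w^2\Bigr]
+\EE\Bigl[\sum_{v\ne v'\text{ sisters}}\psi_v\psi_{v'}\Bigr]
\le\EE\Bigl[\sum_wf_w^2\Bigr]+(d-1)\EE\Bigl[\sum_v\psi_v^2\Bigr].
\]
By \eqref{e:sub} and the Cauchy--Schwarz inequality,
$\psi_v^2\le2\EE_v[\sum_{w\succeq v}2^{|v|-|w|}f_w^2]$. Summing over $v$ gives
$\EE[\sum_v\psi_v^2]\le4\EE[\sum_wf_w^2]$, and (A1) follows.

Finally, if $\lambda>0$ then $\mathcal{L}(\lambda/2)\ge1$, and so $\mathcal{L}(0)>1$. Let $u_n$
be the mean number of individuals of type $0$ in generation $n$, and $r_n$ the mean
number of those which are first returns. As $\sum r_n=\mathcal{L}(0)$, there is $z<1$ with
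$\sum r_nz^n>1$. The renewal identity then gives $\sum u_nz^n=\infty$, so $u_n>1$ for
some $n$.
\end{proof}

From now on we work with a general branching process satisfying (A1) and (A2), until
we return to $\Zz$ at the end of Section~6. The type of an individual $v$ is denoted by
$i_v$ and its birth time by $\sigma_v$.

\section{The cut-off equation}

Choose $\theta>0$ with $b\e^{-\theta\eta}\le1/4$, so that
$\sum_j\int\e^{-\theta s}m_{ij}(\dd s)\le1/2$ for all $i$. Summing over generations, we
see that whatever the type of the ancestor, the expected number of births in $[0,t]$ is
at most $2\e^{\theta t}$.

Let $\mathcal{B}$ be the Banach space of families $V=(V_j)_{j\in E}$ of measurable
functions on $\RR$, vanishing on $(-\infty,0)$, with
$\|V\|=\sum_j\sup_t\e^{-\theta t}|V_j(t)|<\infty$. The positive operator
\[
(\Mm V)_j(t)=\sum_i\int V_i(t-s)\,m_{ij}(\dd s)
\]
has norm at most $1/2$ on $\mathcal{B}$ and commutes with delays. We identify a summable
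vector $\av=(a_j)\ge0$ with the family $a_j\Indic{t\ge0}$, and write $\ev$ for the unit
vector at $0$. With $\Phi(y)=(y-1)^+$, the cut-off equation with initial condition
$\av$ is
\begin{equation}\label{e:cutgen}
U=\Phi(\av+\Mm U),
\end{equation}
and \eqref{e:cut} is the case $\av=a\ev$.

Under (A3), the expected number of individuals of type $0$ is supermultiplicative
along generations. We may therefore fix $n_0\ge1$ and $R<\infty$ such that
\begin{equation}\label{e:three}
\EE\bigl[\#\{v:|v|=n_0,\ i_v=0,\ \sigma_v\le R\}\bigr]=(\Mm^{n_0}\ev)_0(R)>3.
\end{equation}
The last part of the next lemma states that waiting for a time $R$ is at least as good
as doubling the initial condition.

\begin{lemma}\label{l:eq}
\begin{enumerate}
\item[(i)] Equation \eqref{e:cutgen} has a unique solution $U^{\av}$ in $\mathcal{B}$. Its
components are non-decreasing and right-continuous. If $V\in\mathcal{B}$ and
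$V\le\Phi(\av+\Mm V)$, then $V\le U^{\av}$.
\item[(ii)] For $K\ge1$, we have $KU^{\av}\le U^{K\av}$.
\item[(iii)] Under (A3), there is $a_0\ge2$ such that for all $a\ge a_0$, $k\in\mathbb{N}$
and $t\in\RR$,
\[
2^kU^{a\ev}(t)\le U^{2^ka\ev}(t)\le U^{a\ev}(t+kR).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $V\mapsto\Phi(\av+\Mm V)$ is an order-preserving contraction of
$\mathcal{B}$. Iterating it from $0$ gives the regularity of the fixed point, and
iterating it from $V$ gives the comparison.

(ii) Since $K\Phi(y)\le\Phi(Ky)$, we may apply (i) to $V=KU^{\av}$.

(iii) By (ii) and induction, it is enough to show that $U'\le U^{a\ev}$, where
$U'(t)=U^{2a\ev}(t-R)$. Set $\rho^0=\Phi(a\ev)$ and $\rho^k=\Phi(\Mm\rho^{k-1})$ for
$k\ge1$. These families are non-decreasing in time. As $a^{-1}\Phi(ay)=(y-1/a)^+$,
monotone convergence shows that $a^{-1}\rho^k$ increases to $\Mm^k\ev$ when $a\to\infty$.
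By \eqref{e:three}, we thus have $\Mm\rho^{n_0-1}\ge2a\ev(\cdot-R)$ for all $a$ above
some $a_0$. It follows that $U'\le\Phi(\Mm\rho^{n_0-1}+\Mm U')$. Since $\Phi$ is
superadditive on $[0,\infty)$, the family $V=\rho^0+\dots+\rho^{n_0-1}+U'$ satisfies
$V\le\Phi(a\ev+\Mm V)$. By (i), $U'\le V\le U^{a\ev}$.
\end{proof}

\section{A first moment bound}

In this section the process starts at time $0$ from a finite population $\zv$, with
$z_j$ individuals of type $j$. For $\Lambda\subset E$, let $N_j^\Lambda(t)$ count the
individuals $w$ of type $j$ born by time $t$ such that $i_v\in\Lambda$ for all
$v\preceq w$. The upper bound comes from the fact that the cut-off solution is the mean
of a thinned process, in which very few individuals are actually removed.

\begin{proposition}\label{p:up}
For every finite $\Lambda\subset E$, $K\ge1$ and $t\ge0$,
\[
\PP\bigl(N_j^\Lambda(t)>U_j^{K\zv}(t)\text{ for some }j\in\Lambda\bigr)\le2|\Lambda|/K.
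\]
\end{proposition}

\begin{proof}
Write $U=U^{K\zv}$ and $F=K\zv+\Mm U$, so that $U_j=\Phi(F_j)$. The associated Stieltjes
measures satisfy
\[
\dd F_j=Kz_j\delta_0+\sum_i\dd U_i*m_{ij},\qquad\dd U_j=\chi_j\,\dd F_j,\qquad
\int(1-\chi_j)\,\dd F_j\le1,
\]
for some measurable $\chi_j$ with values in $[0,1]$. Erase each individual $v$
independently with probability $1-\chi_{i_v}(\sigma_v)$, and call $w$ \emph{retained} if
no $v\preceq w$ is erased. The intensities $\nu_j$ of the birth times of retained
individuals of type $j$ form the minimal solution of
$\nu_j=\chi_j\cdot(z_j\delta_0+\sum_i\nu_i*m_{ij})$. Hence $\nu_j\le K^{-1}\dd U_j$.

The expected number of individuals of type $j$ which are erased while all their strict
ancestors are retained is therefore at most $K^{-1}\int(1-\chi_j)\,\dd F_j\le1/K$. So,
outside an event of probability $|\Lambda|/K$, every individual counted by some
$N_j^\Lambda(t)$ is retained. By Markov's inequality, for each $j$ the number of
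retained individuals of type $j$ born by time $t$ exceeds $U_j(t)$ with probability at
most $1/K$.
\end{proof}

\section{Boundedness in $L^2$ behind the free boundary}

We now turn to the main estimate. Fix $\av$, write $U=U^{\av}$, and fix a type $y$ and a
time $t$ with $U_y(t)>0$. In the process started from one ancestor at time $0$, call an
individual $w$ \emph{good} if $i_w=y$ and
\[
U_{i_v}(t-\sigma_w+\sigma_v)>0\qquad\text{for all }v\preceq w.
\]
In other words, when the ancestral line of $w$ is delayed so as to end exactly at time
$t$, it stays in the region where the cut-off solution is positive.

Let $g_i$ be the intensity of the birth times of good individuals when the ancestor
has type $i$. This measure is carried by $[0,t]$ and has mass at most $2\e^{\theta t}$.
Decomposing at the first generation gives
\begin{equation}\label{e:g}
g_i(\dd r)=\Indic{U_i(t-r)>0}\Bigl(\Indic{i=y}\delta_0+\sum_jm_{ij}*g_j\Bigr)(\dd r).
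\end{equation}
We also set
\[
\Theta_j(s)=\#\{k\ge0:U_j(s-k\eta)>0\},\qquad
Q=\sum_ia_i\int\Bigl(1+\frac{t-r}{\eta}\Bigr)g_i(\dd r).
\]
The following duality relation is the point at which the cut-off enters.

\begin{lemma}\label{l:dual}
We have
\[
U_y(t)+\sum_j\int\Theta_j(t-r)\,g_j(\dd r)\le Q.
\]
In particular, $Q\ge U_y(t)+1$.
\end{lemma}

\begin{proof}
By \eqref{e:cutgen}, $U+\Indic{U>0}\le\av+\Mm U$. Evaluate this at the times $s-k\eta$ and
sum over $k\ge0$. With $\tilde U(s)=\sum_{k\ge0}U(s-k\eta)$, we obtain
\begin{equation}\label{e:tilde}
\tilde U_j(s)+\Theta_j(s)\le a_j(1+s/\eta)+(\Mm\tilde U)_j(s),\qquad s\ge0.
\end{equation}
Write $[V]=\sum_j\int V_j(t-r)\,g_j(\dd r)$. Since $U_i$ is non-decreasing, $\tilde U_i$
vanishes wherever $U_i$ does. Hence \eqref{e:g} and Fubini's theorem give
\[
[\tilde U]=\tilde U_y(t)+[\Mm\tilde U],
\]
and this quantity is finite because $\sum_j\tilde U_j(t)<\infty$. On the other hand,
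\eqref{e:tilde} gives $[\tilde U]+[\Theta]\le Q+[\Mm\tilde U]$. Therefore
$\tilde U_y(t)+[\Theta]\le Q$, which proves the first claim. For the second, note that
$g_y(\{0\})=1$ and $\Theta_y(t)\ge1$.
\end{proof}

We next show that the sum bounded in Lemma~\ref{l:dual} controls the second moment of
the number of good individuals.

\begin{lemma}\label{l:second}
There is a constant $C_1\ge1$, depending only on $b$, with the following property. Let
$I\subset\RR$ be a Borel set, and let $Y$ be the number of good individuals born at a
time in $I$, starting from one ancestor of any type. Then
\[
\EE[Y^2]\le C_1Q\,\EE[Y].
\]
\end{lemma}

\begin{proof}
Let $\varepsilon_v$ be the indicator that $v$ is counted by $Y$, and put
$Y_v=\sum_{w\succeq v}\varepsilon_w$. Let $\Ff_v$ be generated by the lives of the strict
ancestors of $v$, and set $\psi_v=\EE[Y_v\mid\Ff_v]$. Both $\varepsilon_v$ and $\psi_v$ are
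functions of the types and birth times along the line leading to $v$.

We first reduce the problem to a sum of squares. With $u$ ranging over the children of
$v$, we have $Y_v=\varepsilon_v+\sum_uY_u$ and $Y^2=\sum_v(Y_v^2-\sum_uY_u^2)$. Given $\Ff_v$
and the life of $v$, the variables $Y_u$ are independent with means $\psi_u$. Applying
(A1) conditionally on $\Ff_v$, we find
\begin{equation}\label{e:s1}
\EE[Y^2]\le\EE\Bigl[\sum_v\Bigl(\varepsilon_v+\sum_u\psi_u\Bigr)^2\Bigr]
\le2\EE[Y]+2b\,\EE\Bigl[\sum_v\psi_v^2\Bigr].
\end{equation}

Next, we discard births which follow each other too quickly. Call $v$ \emph{marked} if it
is not the ancestor and $\lfloor\sigma_v/\eta\rfloor$ is larger than the corresponding
quantity for its mother. By (A2), an individual has on average at most $1/4$ unmarked
children. Let $\Cc_v$ consist of $v$ and of the descendants reached from $v$ through
unmarked individuals only, and let $\Cc'_v$ be the set of marked children of members of
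$\Cc_v$. Then
\[
\psi_v=\EE\Bigl[\sum_{w\in\Cc_v}\varepsilon_w+\sum_{w\in\Cc_v'}\psi_w\Bigm|\Ff_v\Bigr],\qquad
\EE\Bigl[\sum_{w\in\Cc_v\cup\Cc'_v}2^{|w|-|v|}\Bigm|\Ff_v\Bigr]\le2+4b.
\]
The Cauchy--Schwarz inequality gives
\[
\psi_v^2\le(2+4b)\,\EE\Bigl[\sum_{w\in\Cc_v}2^{|v|-|w|}\varepsilon_w
+\sum_{w\in\Cc_v'}2^{|v|-|w|}\psi_w^2\Bigm|\Ff_v\Bigr].
\]
When we sum over $v$, each $w$ receives a total weight of at most $2$. Thus
\begin{equation}\label{e:s2}
\EE\Bigl[\sum_v\psi_v^2\Bigr]\le(4+8b)\Bigl(\EE[Y]
+\EE\Bigl[\sum_{v\text{ marked}}\psi_v^2\Bigr]\Bigr).
\end{equation}

It remains to bound the last sum. An individual $w\succeq v$ is counted if and only if it
is good in the subtree rooted at $v$ and $\sigma_w-\sigma_v$ belongs to a certain
$\Ff_v$-measurable set $I_v$. The set $I_v$ expresses the condition $\sigma_w\in I$ and the
constraints at the strict ancestors of $v$. Therefore $\psi_v=g_{i_v}(I_v)$, and by
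symmetry
\[
\psi_v^2\le2\int_{I_v}g_{i_v}([0,r])\,g_{i_v}(\dd r)
=2\EE\Bigl[\sum_{w\succeq v}\varepsilon_w\,g_{i_v}([0,\sigma_w-\sigma_v])\Bigm|\Ff_v\Bigr].
\]
Exchanging the sums over $v$ and $w$, we get
\begin{equation}\label{e:s3}
\EE\Bigl[\sum_{v\text{ marked}}\psi_v^2\Bigr]
\le2\EE\Bigl[\sum_w\varepsilon_w\sum_j\int n_{w,j}(r)\,g_j(\dd r)\Bigr],
\end{equation}
where $n_{w,j}(r)$ is the number of marked $v\preceq w$ of type $j$ with
$\sigma_w-\sigma_v\ge r$.

Suppose that $w$ is good and that $n=n_{w,j}(r)\ge1$. These $n$ ancestors have distinct
values of $\lfloor\sigma_v/\eta\rfloor$, so the earliest one satisfies
$\sigma_w-\sigma_v\ge r+(n-2)^+\eta$. Since $w$ is good and $U_j$ is non-decreasing,
$U_j(t-r-k\eta)>0$ for $0\le k\le(n-2)^+$. Hence $\Theta_j(t-r)\ge\max(1,n-1)\ge n/2$. By
Lemma~\ref{l:dual}, the right-hand side of \eqref{e:s3} is at most $4Q\,\EE[Y]$. As
$Q\ge1$, the claim follows from \eqref{e:s1} and \eqref{e:s2}.
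\end{proof}

A first consequence is the counterpart of Proposition~\ref{p:up}. Taken together, the
two propositions show that the cut-off equation is accurate up to a factor in the
initial condition which is polynomial in $t$ and $|\Lambda|$. They do not assume any
form of supercriticality.

\begin{proposition}\label{p:low}
For the process started from a finite population $\zv$, and for all $y\in E$, $K\ge1$ and
$t\ge0$,
\[
\PP\bigl(N_y(t)<U_y^{\zv/K}(t)\bigr)\le4C_1(1+t/\eta)/K.
\]
\end{proposition}

\begin{proof}
Take $\av=\zv/K$. We may assume that $U_y(t)>0$ and that the stated bound is less than
$1$. The total number of good individuals has mean $Q'\ge KQ/(1+t/\eta)\ge2Q$, and its
variance is at most $C_1QQ'$ by Lemma~\ref{l:second}. By Chebyshev's inequality, it is
smaller than $Q'/2$ with probability at most $4C_1Q/Q'$. Since $Q'/2\ge Q\ge U_y(t)$, this
gives the result.
\end{proof}

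\section{Almost sure behavior}

In this section we assume (A3) as well, start from one individual of type $0$, and write
$U=U^{a\ev}$ for a fixed $a\ge a_0$. We shall use local survival to produce a steady
supply of independent copies of the process.

For an individual $v$ of type $0$, let $\mathcal{D}_v$ be the set of its descendants of type
$0$ in generation $|v|+n_0$ which are born by time $\sigma_v+R$. List them by their
Ulam--Harris labels. Call the first $\lfloor|\mathcal{D}_v|/2\rfloor$ of them the
\emph{heirs} of $v$, and the next $\lfloor|\mathcal{D}_v|/2\rfloor$ its \emph{seeds}. The
\emph{core} of an individual $u$ of type $0$ consists of $u$, its heirs, their heirs, and
so on. By \eqref{e:three}, it is a Galton--Watson tree with finite mean $\varrho>1$.

The seeds of the members of this core form a stopping line. Conditionally on the lives
of all individuals outside their subtrees, they start independent copies of the
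process. Put $\ell=2R$, and fix $\beta>0$ with $\e^{2\beta R}<\varrho$. For a label $u$ and
$\Delta\ge0$, let $\Ee_{u,\Delta}$ be the event that $u$ is an individual of type $0$ and
that, for every $s\ge\Delta$, at least $\e^{\beta s}$ seeds of its core are born in
$(s,s+\ell]$. These events increase with $\Delta$.

\begin{lemma}\label{l:seeds}
We have $\PP(\Ss)>0$, and $\Ss=\bigcup_{u,\Delta}\Ee_{u,\Delta}$ up to a null set.
\end{lemma}

\begin{proof}
Let $H$ be the event that some individual has an infinite core. Then $H\subset\Ss$ and
$\PP(H)>0$. On $\Ss$, infinitely many generations contain an individual of type $0$. At
each of them, the conditional probability of $H$ given the earlier generations is
bounded below. By L\'evy's zero-one law, $\Ss\subset H$ almost surely.

Suppose that the core of $u$ is infinite. The number of members of its $k$-th generation
which have an infinite line of heirs is almost surely $\varrho^{k+o(k)}$; see
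\cite[Chapter~I]{AN}. Take $s$ large and $k=\lfloor(s-\sigma_u)/R\rfloor$. Each such member
is born by time $s$. Along its line, birth times tend to infinity with gaps at most $R$,
so the line contains a member born in $[s,s+R]$. That member has an heir, and therefore
a seed, which is born in $(s,s+\ell]$. The seeds obtained in this way are distinct, and
there are at least $\e^{\beta s}$ of them when $s$ is large.
\end{proof}

We now apply the second moment estimate to the descendants of the seeds.

\begin{lemma}\label{l:low}
There is $c_1>0$ such that the following holds for all $u$ and $\Delta$, and all $y$ and
$t$ with $U_y(t)>0$. With $K=\lfloor c_1\e^{\beta\Delta}\rfloor$,
\[
\PP\Bigl(\Ee_{u,\Delta},\ N_y(t+\Delta+\ell)-N_y(t+\Delta-\ell)<K(U_y(t)+1)\Bigr)\le\e^{-K/8}.
\]
\end{lemma}

\begin{proof}
We use the notation of Section~5 with $\av=a\ev$. For $k\ge0$, set
\[
I_k=(t-(k+1)\ell,\,t-k\ell],\qquad s_k=\bigl\lceil16C_1a(1+(k+1)\ell/\eta)\bigr\rceil,
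\]
and let $c_1=\inf_k\e^{\beta k\ell}/s_k>0$. Work on $\Ee_{u,\Delta}$, conditionally on
everything outside the subtrees of the seeds. We can form $K$ disjoint teams, each
containing, for every $k$, exactly $s_k$ seeds born in
$(\Delta+k\ell,\Delta+(k+1)\ell]$. For a seed in the $k$-th of these intervals, count the
good individuals of its subtree which are born after a delay belonging to $I_k$. They
all have type $y$ and are born in $(t+\Delta-\ell,t+\Delta+\ell]$.

The total count of a team has mean $Q'=\sum_ks_kg_0(I_k)\ge16C_1Q$. By
Lemma~\ref{l:second}, its variance is at most $C_1QQ'\le Q'^2/16$. It is thus at least
$Q'/2\ge2Q$ with probability at least $3/4$. The teams are independent, so by Hoeffding's
inequality at least half of them reach this value, except with probability $\e^{-K/8}$.
The overall count is then at least $KQ$, and $Q\ge U_y(t)+1$ by Lemma~\ref{l:dual}.
\end{proof}

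Set $\Delta_n=3\beta^{-1}\log\log n$ and $U_j^-(n)=U_j(n-\Delta_n-\ell)$. The two bounds
obtained so far take the following almost sure form.

\begin{lemma}\label{l:as}
Let $(\Lambda_n)$ be sets of types whose cardinalities grow at most polynomially. There is
a constant $C$ such that almost surely, for all large $n$ and all $j\in\Lambda_n$,
\begin{equation}\label{e:asup}
N_j^{\Lambda_n}(n)\le U_j(n+C\log n).
\end{equation}
Almost surely on $\Ss$, for all large $n$ and all $j\in\Lambda_n$ with $U_j^-(n)>0$,
\begin{equation}\label{e:aslow}
N_j(n)-N_j(n-2\ell)\ge(\log n)^2\bigl(U_j^-(n)+1\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{e:asup}, apply Proposition~\ref{p:up} with $K=2^ka$, where $k=O(\log n)$ is such
that $K\ge n^2|\Lambda_n|$. Then use the Borel--Cantelli lemma and
Lemma~\ref{l:eq}(iii).

For \eqref{e:aslow}, apply Lemma~\ref{l:low} with $\Delta=\Delta_n$ and
$t=n-\Delta_n-\ell$. For large $n$ we have $K\ge(\log n)^2$, so the error probabilities
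are summable over $n$ and $j\in\Lambda_n$. Thus \eqref{e:aslow} holds eventually on each
event $\Ee_{u,\Delta}$, and hence on $\Ss$ by Lemma~\ref{l:seeds}.
\end{proof}

The three main results follow from these estimates.

\begin{proof}[Proof of Theorem~\ref{t:gen}]
For large $n$, we have $N_j(n)=N_j^{\Lambda_n}(n)$ for all $j$. The upper bound in
\eqref{e:main1} then follows from \eqref{e:asup}, since $N_j$ and $U_j$ are
non-decreasing.

The lower bound follows in the same way from \eqref{e:aslow}, once we know that
$U_j^-(n)=0$ for all $j\notin\Lambda_n$ when $n$ is large. Suppose on the contrary that for
infinitely many $n$ there is $j_n\notin\Lambda_n$ with $U_{j_n}^-(n)>0$. Applying
\eqref{e:aslow} to the sets $\Lambda_n\cup\{j_n\}$ shows that on $\Ss$, we have
$N_{j_n}(n)\ge1$ infinitely often. As $\PP(\Ss)>0$, this contradicts the hypothesis on
$\Lambda_n$.

Finally, given $\epsilon>0$, Lemma~\ref{l:seeds} provides finitely many labels $u$ such
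that, for all large $\Delta$, the events $\Ee_{u,\Delta}$ cover $\Ss$ up to probability
$\epsilon$. Lemma~\ref{l:low} with $\Delta=s-\ell$ then gives \eqref{e:tight}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:emb}, the preceding results apply to the embedded process. Along a line
of descent, the gate index increases by at most one in a time $\tau$. So an individual
of type $j$ born by time $n$ has all its ancestors' types in $[j-n/\tau,n/\tau]$. With
$\Lambda_n=\{i:|i|\le n^{A+1}\}$, we therefore have $N_j(n)=N_j^{\Lambda_n}(n)$ for
$|j|\le n^A$ and large $n$. Lemma~\ref{l:as} now gives \eqref{e:main1}, and shows that its
upper bound holds almost surely on the whole probability space.

For \eqref{e:main2}, set $J=\lceil(2\ell+1)/\tau\rceil$ and
$p=\exp(-\|B\|_\infty J\tau)$. We begin with the lower bound. Fix $n$ and $j$, and list in
chronological order the cells which visit $x_j$ after time $n-2\ell$. By the Markov
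property, their residual lifetimes may be drawn successively from an independent and
identically distributed sequence, each term of which exceeds $2\ell+1$ with probability at
least $p$. Consider the event that, for some $k\ge(\log n)^2$, fewer than $pk/2$ of the
first $k$ terms exceed $2\ell+1$. By Chernoff's bound, its probability is at most
$\sum_{k\ge(\log n)^2}\e^{-pk/8}$, which is summable over $n$ and $j\in\Lambda_n$.

Combining this with \eqref{e:aslow}, we see that on $\Ss$, for large $n$, at least
$U_j^-(n)$ cells visit $x_j$ during $(n-2\ell,n]$ and live for a further time $2\ell+1$.
At any time $t\in[n,n+1)$, these cells are alive and have masses in $[x_j,x_{j+J})$. This
proves the lower bound.

For the upper bound, \eqref{e:main1} with a larger value of $A$ provides $C_2$ such that
almost surely, for all large $t$ and all $|j|\le t^A$,
\begin{equation}\label{e:flux}
N_{j+J}(t+J\tau)\le U_{j+J}(t+C_2\log t).
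\end{equation}
Call $t$ \emph{bad} if $\Zz_t([x_j,x_{j+J}))>(2/p)U_{j+J}(t+C_2\log t)$ for some
$|j|\le t^A$. Each cell in this interval reaches $x_{j+J}$ within time $J\tau$, without
splitting, with probability at least $p$. Hence a proportion at least $p/2$ of them does
so with probability at least $p/2$, and in that case \eqref{e:flux} fails.

Apply this at the first bad time in $[n,\infty)\cap2^{-k}\ZZ$, and let $k\to\infty$. By
right-continuity, if there is a bad time in $[n,\infty)$ then there is a dyadic one. We
obtain
\[
\PP(\text{some }t\ge n\text{ is bad})\le\frac2p\,
\PP\bigl(\text{\eqref{e:flux} fails for some }t\ge n\text{ and }|j|\le t^A\bigr),
\]
which tends to $0$ as $n\to\infty$. By Lemma~\ref{l:eq}(iii), the factor $2/p$ is absorbed
by a bounded shift in time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:mom}]
Growth decreases $\int x^{-\alpha}\Zz_t(\dd x)$. Fissions occur at a bounded rate and
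multiply the contribution of a cell by a factor with bounded mean. By Gr\"onwall's lemma,
the expected sum of $(\text{mass at birth})^{-\alpha}$ over all cells born by time $t$ is
at most $C\e^{Ct}$. Since $c(x)/x$ is bounded below, $x_j$ decays exponentially as
$j\to-\infty$. Hence there is $c_2>0$ such that for $j\le0$, the expected number of cells
born by time $t$ with mass at most $x_j$ is bounded by $C\e^{Ct-c_2|j|}$.

Also $U_j(t)\le\Phi(a\EE[N_j(t)])$, and no cell exceeds the mass $x(t)$ by time $t$. It
follows that for large $t$, we have $U_j(t)=0$ when $|j|>t^2$, and almost surely all cells
have masses in $[x_{-\lfloor t^2\rfloor},x_{\lfloor t^2\rfloor}]$. Put
$G(t)=\sum_jx_j^qU_j(t)$. Summing \eqref{e:main2} over $|j|\le t^2$ gives
\[
J^{-1}G(t-C\log\log t)\le\int x^q\,\Zz_t(\dd x)\le G(t+C\log t).
\]
It remains to bound the growth of the finite, non-decreasing function $G$. By
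\eqref{e:cut}, Lemma~\ref{l:emb} and the inequality $x_{i+1}\le\e^{\gamma\tau}x_i$,
\[
G(t+\eta)\le ax_0^q+\tfrac14G(t+\eta)+2\e^{q\gamma\tau}G(t).
\]
Since $G(t)\ge(a-1)x_0^q$, the ratio $G(t+\eta)/G(t)$ is bounded on $[0,\infty)$. The time
shifts therefore cost at most the stated factors.
\end{proof}

\section{Explicit examples}

We close with two examples. The first shows that the cut-off is needed even for the
processes covered by Theorem~\ref{t:0}.

\begin{proposition}\label{p:ex1}
There are a binary growth-fragmentation process, satisfying the hypotheses of both
Theorem~\ref{t:0} and Corollary~\ref{c:mom}, and times $t_k\to\infty$, such that for all
large $k$,
\[
\EE[\crochet{\Zz_{t_k},1}]\ge\e^{8t_k},\qquad\text{while almost surely}\qquad
\crochet{\Zz_{t_k},1}\le\e^{7t_k}.
\]
\end{proposition}

\begin{proof}
Let $x_0=1$, and let every fission have ratios $(2/3,1/3)$. Consider first the case
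$c(x)=x$ and $B=1$. As in \cite[Section~6]{BW20}, follow the smaller daughter above $1$
and the larger daughter below $1$. Since $\log(3/2)<1<\log3$, this line returns to $1$
almost surely. There are two first returns with positive probability, so
$\mathcal{L}(0)>1$. Hence there are $M\ge3$ and $q_0\in(0,1)$ such that the lines which stay
in $[1/M,M]$ already contribute more than $1$ to $\mathcal{L}(q_0)$.

We now modify the coefficients outside $[1/M,M]$, which preserves the bound
$\lambda\ge q_0$. Let $c(x)/x$ be continuous, with values in $[q_0/2,1]$, and equal to
$q_0/2$ near $0$ and $\infty$. Take $L_1>\max(2,\log M)$ and $L_{k+1}=L_k^3$. Let $B$ equal a
large constant $B_*$ on the intervals $[\e^{-L_k^2},\e^{-L_k}]$, and $1$ elsewhere. The
size-biased cell is irreducible. It is aperiodic, because its return time to $1$ takes
each of the values $\log(3/2)$ and $\log3$ with positive probability. All the hypotheses
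are thus satisfied. Write $L=L_k$ and $t=t_k=L/7$.

For the almost sure bound, set $x_*=\frac13\e^{-L_{k-1}^2}=\e^{-o(L)}$ and
$f(x)=\max(x/x_*,x_*/x)\ge1$. Freeze the cells born with mass at most $\e^{-L}$. Growth
increases $f$ at rate at most $f$. A fission at $x\ge3x_*$ preserves the sum of $f$ over
the cells. A fission at $x\in(\e^{-L},3x_*)$ occurs at rate $1$ and adds at most $5f(x)$.
The expected sum of $f$ at time $t$ is therefore at most $\e^{6t}/x_*$, and by the
Borel--Cantelli lemma the sum is at most $\e^{13t/2}$ for all large $k$. A frozen cell
would contribute at least $x_*\e^L=\e^{7t-o(t)}$, so there is none, and the bound follows.

For the mean, we have $\EE[\crochet{\Zz_t,1}]=\EE[2^{n_t}]$, where $n_t$ counts the fissions
along a line which chooses each daughter with probability $1/2$. As $B\ge1$, we have
$n_{t/2}\ge3L$ with probability at least $\e^{-CL}$, where $C$ does not depend on $B_*$. In
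that case the mass stays below $\e^t(2/3)^{3L}\le\e^{-L}$ during $[t/2,t]$. It also stays
above $\e^{-L^2}$ until $L^2/2$ fissions have occurred, and up to then the fission rate in
this period is $B_*$. So for large $k$, we have $n_t\ge B_*t/4$ with conditional
probability at least $1/2$. The mean is thus at least $\frac12\e^{-7Ct}2^{B_*t/4}$, which
exceeds $\e^{8t}$ when $B_*$ is large enough.
\end{proof}

The second example concerns the precision of the general result.

\begin{proposition}\label{p:ex2}
There is a process satisfying the hypotheses of Theorem~\ref{t:gen} for which
\eqref{e:main1} fails if $C\log t$ is replaced by $o(\log t)$, and also fails if
$C\log\log t$ is replaced by $o(\log\log t)$. Moreover, no deterministic family of
non-decreasing functions in place of $U$ satisfies \eqref{e:main1} with both shifts
$o(\log t)$.
\end{proposition}

\begin{proof}
Take $E=\{0,1,2,\dots\}$. At age $1$, an individual of type $0$ has two children of type
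$0$ and, independently for each $j\ge1$, one child of type $j$ with probability $2^{-j}$.
Types $j\ge1$ are sterile. The hypotheses hold with $b=4$, $\eta=1/2$ and
$\Lambda_n=\{0,\dots,2n\}$, and local survival is certain. At integer times,
\[
U_0(k)=(a-1)(2^{k+1}-1),\qquad U_j(k)=\bigl(2^{-j}U_0(k-1)-1\bigr)^+,
\]
so $U_j$ becomes positive at time $j+O(1)$.

The first birth times $T_j$ of the types $j\ge1$ are independent, and
$\PP(T_j>k)=(1-2^{-j})^{2^k-1}$. Thus $T_j-j$ is tight, and $T_j\sim j$ almost surely. Each
of the events
\[
\{T_j\le j-\lfloor\log_2j\rfloor\}\qquad\text{and}\qquad
\{T_j\ge j+\lfloor\log_2\log j\rfloor\}
\]
has probability at least a constant times $1/j$, and so occurs for infinitely many $j$.
This proves the first two claims.

If some deterministic family satisfied \eqref{e:main1} with both shifts $o(\log t)$, we
would have $T_j=t_j+o(\log j)$ almost surely for a deterministic sequence $(t_j)$.
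Tightness would force $t_j=j+o(\log j)$, which is incompatible with the first event
occurring infinitely often.
\end{proof}

This example is not a growth-fragmentation process. We have not determined the best
possible shifts within that smaller class.

\end{document}
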